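\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{\bf The metric of the quaternionic Hardy space and its isometries:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Arcozzi and Sarfatti which determines the Riemannian metric induced on the quaternionic ball by the Hardy space, together with its isometry group. The metric is read off from an exact formula for the kernel distance, and the isometries are classified by estimating the length of one spiral. We also show that two regular M\"obius maps are enough to rule out an invariant Riemannian metric.
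\end{abstract}

\bigskip

{\small
\noindent{\bf Notation.} \it We identify the quaternions $\HH$ with $\RR^4$ and write $p\cdot q=\RRe(p\overline q)$ for the Euclidean scalar product. The open unit balls of $\HH$ and $\CC$ are $\BB$ and $\Delta$, and $\s$ is the two-sphere of imaginary units. For $I$ in $\s$ and $z=x+iy$ in $\CC$ we set $z_I=x+yI$, so that $z\mapsto z_I$ is a field isomorphism from $\CC$ onto the slice $L_I=\RR+\RR I$. The real differential of a map $f$ at $w$ is $f_*[w]$.
\rm\par}

\section{Introduction}

The Hardy space $H^2(\BB)$ is the right quaternionic Hilbert space of the series $\sum_{n\ge0}q^na_n$ with square summable coefficients, with inner product
\[
\Big\langle \sum q^na_n,\sum q^nb_n\Big\rangle=\sum\overline{b_n}a_n .
\]
Its elements are slice regular functions on $\BB$; see \cite{GS,GSS} for the general theory. Evaluation at $w$ is represented by the kernel function $k_w(q)=\sum_{n\ge0}q^n\overline w^n$, and $\|k_w\|^2=(1-|w|^2)^{-1}$. As in the complex theory surveyed in \cite{ARSW}, the kernel gives a distance on the underlying domain:
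\begin{equation}\label{delta}
\delta(q,w)^2=1-\frac{|\langle k_w,k_q\rangle|^2}{\|k_w\|^2\|k_q\|^2}
=1-(1-|q|^2)(1-|w|^2)\,|k_w(q)|^2 .
\end{equation}
For the Hardy space of $\Delta$, the same recipe yields the pseudo-hyperbolic distance $\rho$:
\begin{equation}\label{rho}
\rho(z,\zeta)^2=1-\frac{(1-|z|^2)(1-|\zeta|^2)}{|1-z\overline\zeta|^2}=\left|\frac{z-\zeta}{1-z\overline\zeta}\right|^2 .
\end{equation}

The purpose of this article is to give a simpler proof of the main theorem of Arcozzi and Sarfatti \cite[Theorem 1.1]{AS}.

\begin{teo}\label{main}
{\bf (I)} Given $w$ in $\BB\cap L_I$, split $v\in T_w\BB=\HH$ as $v=v_1+v_2$, with $v_1\in L_I$ and $v_2\in L_I^\perp$. Then
\begin{equation}\label{g}
|v|^2_{g(w)}=\frac{|v_1|^2}{(1-|w|^2)^2}+\frac{|v_2|^2}{|1-w^2|^2}
\end{equation}
defines a smooth Riemannian metric $g$ on $\BB$, whose distance $d_g$ is the length metric of $\delta$.

\smallskip
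\noindent{\bf (II)} The following maps generate the group of all isometries of $(\BB,g)$:
\begin{itemize}
\item[(a)] $M_\lambda(q)=(1-\lambda q)^{-1}(q-\lambda)$, for $-1<\lambda<1$;
\item[(b)] $T_A(x+yI)=x+yA(I)$, for $A$ an isometry of $\s$;
\item[(c)] $R(q)=-\overline q$.
\end{itemize}
\end{teo}

In \cite{AS}, part (I) is obtained by differentiating a general kernel in the slice and spherical directions. The proof of (II) goes through several families of totally geodesic submanifolds, the Euler--Lagrange equations on one of them, and the asymptotics of $d_g$ at the boundary. An exposition of those results is in \cite{Sa}. Quiroga-Barranco later constructed the same tensor from regular M\"obius transformations \cite{QB1}. In \cite{QB2} he gave a Lie theoretic description of its isometry group, starting from the generators found in \cite{AS}.

Our proof has two steps. In Section \ref{secmetric} we observe that $\delta^2$ is a convex combination of two values of $\rho^2$. This gives both (\ref{g}) and the invariance of $g$ under (a), (b), (c). The formula is the case $f=k_w$ of the convex combination identity of Ren and Wang \cite{RW} for functions preserving a slice; we prove it directly.

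In Section \ref{seciso} we show that there are no other isometries. We keep from \cite{AS} the idea of recognizing the real points as those from which geodesics minimize forever, and the normalization by the maps $M_\lambda$. What changes is the way this idea is carried out. A geodesic which crosses the real axis at a right angle is eventually longer than a spiral which goes around the axis, and this inequality replaces the study of the geodesic equations. An isometry fixing $0$ is then linear, so neither totally geodesic submanifolds nor boundary asymptotics are needed.

The second theorem in \cite{AS} excludes a Riemannian metric invariant under all the maps $T_A$ and all regular M\"obius transformations $q\mapsto M_a(q)u$, where
\[
M_a(q)=(1-q\overline a)^{-*}*(q-a),\qquad a\in\BB,\quad |u|=1 .
\]
The argument there shows that such a metric would be a multiple of the Poincar\'e metric, and then appeals to a result of Bisi and Stoppato \cite{BS}. The chain rule gives a stronger statement.

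\begin{teo}\label{none}
Let $a\in\BB$ be purely imaginary and nonzero. No Riemannian metric on $\BB$ has both $M_a$ and $M_{-a}$ among its isometries.
\end{teo}

This is proved in Subsection \ref{secnone}. No result of the articles discussed above is used in the proofs.

\section{Preliminaries}

We first recall why $\delta$ is a distance. Regard $H^2(\BB)$ as a real Hilbert space, and let $P_w$ be the orthogonal projection onto the four-dimensional subspace $k_w\HH$. The trace of $P_qP_w$ is $4(1-\delta(q,w)^2)$, so the Hilbert--Schmidt norm of $P_q-P_w$ is $\sqrt8\,\delta(q,w)$. Distinct points give distinct projections, because $k_w(q)=1+q\overline w+\cdots$. The topology of $\delta$ is the usual one: $\delta$ is continuous, and $\delta(0,q)=|q|$ confines any $\delta$-convergent sequence to a compact subset of $\BB$.

The \emph{length} of a continuous curve $\sigma$ with respect to a distance $D$ is the supremum of $\sum_l D(\sigma(t_{l-1}),\sigma(t_l))$ over all partitions of its parameter interval. By the triangle inequality, we may restrict to partitions of mesh as small as we please. The \emph{length metric} of $D$ is the infimum of the lengths of the curves joining two points. A Riemannian distance is its own length metric.

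An \emph{isometry} of a Riemannian manifold is a diffeomorphism preserving the metric tensor. By the Myers--Steenrod theorem \cite{MS}, this is the same as a distance preserving bijection. We need three textbook facts about geodesics \cite{dC}: a length minimizing curve of unit speed is a geodesic; a geodesic is determined by its initial point and velocity; isometries send geodesics to geodesics.

Finally, expanding the $*$-product and the $*$-inverse in the definition of $M_a$ gives the explicit expression (see \cite{St,GSS})
\begin{equation}\label{mobius}
M_a(q)=\big(1-2\RRe(a)q+|a|^2q^2\big)^{-1}\big(q(1+a^2)-(1+q^2)a\big).
\end{equation}
For real $a$ this is the map in Theorem \ref{main}(a). The reader may take (\ref{mobius}) as the definition of $M_a$.

\section{The metric associated with the reproducing kernel}\label{secmetric}

\begin{pro}\label{convex}
Let $z,\zeta\in\Delta$ and $I,J\in\s$, and put $\tau=|I-J|^2/4$. Then
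\begin{equation}\label{formula}
\delta(z_I,\zeta_J)^2=(1-\tau)\,\rho(z,\zeta)^2+\tau\,\rho(z,\overline\zeta)^2 .
\end{equation}
\end{pro}

\begin{proof}
Fix $z$ and $\zeta$. Separating real and imaginary parts in $z^n$ and $\overline\zeta^n$, we get
\[
k_{\zeta_J}(z_I)=\sum_{n\ge0}(z^n)_I\,(\overline\zeta^n)_J=c_0+c_1I+c_2J+c_3IJ,
\]
with real numbers $c_l$ that do not depend on $I,J$. The vectors $1,I,J,IJ$ have unit length and are pairwise orthogonal, except that $I\cdot J=-1\cdot(IJ)=1-2\tau$. Hence $|k_{\zeta_J}(z_I)|^2$ is an affine function of $\tau$, and so is $\delta(z_I,\zeta_J)^2$.

It is therefore enough to check (\ref{formula}) for $\tau=0$ and $\tau=1$. If $\tau=0$, then $J=I$, the series is geometric, and (\ref{delta}) becomes (\ref{rho}). If $\tau=1$, then $\zeta_J=(\overline\zeta)_I$, and the same applies with $\overline\zeta$ in place of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(I)]
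The kernel series converges locally uniformly with all its derivatives, so $\delta^2$ is smooth on $\BB\times\BB$. It is nonnegative and vanishes on the diagonal. By Taylor's formula,
\begin{equation}\label{taylor}
\delta(w,w+v)^2=Q_w(v)+O(|v|^3),
\end{equation}
locally uniformly in $w$, where $Q_w$ is a quadratic form depending smoothly on $w$.

Off the real axis, write $w=z_I$ with $y=\IIm z>0$; then $(z,I)$ are smooth coordinates. Consider a smooth curve through $w$ with velocity $v$, and let $\dot z,\dot I$ be the derivatives of its coordinates at $w$. Inserting the curve in (\ref{formula}) and keeping the second order terms, we find
\begin{equation}\label{warped}
Q_w(v)=\frac{|\dot z|^2}{(1-|z|^2)^2}+\frac14\,\rho(z,\overline z)^2\,|\dot I|^2 .
\end{equation}
Since $\dot I$ is orthogonal to $1$ and $I$, we have $v_1=(\dot z)_I$ and $v_2=y\dot I$. Moreover $\rho(z,\overline z)=2y/|1-z^2|$. Thus (\ref{warped}) is exactly (\ref{g}). On the real axis the two denominators in (\ref{g}) agree, so (\ref{g}) does not depend on the choice of $I$ and is continuous on all of $\BB$. Therefore $Q_w(v)=|v|^2_{g(w)}$ everywhere, and $g$ is smooth.

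By (\ref{taylor}), $\delta(w,w+v)/|v|_{g(w)}\to1$ as $v\to0$, locally uniformly in $w$. The same holds for $d_g$, as for every Riemannian distance. Using fine partitions, we see that $\delta$ and $d_g$ give the same length to every continuous curve. Hence the length metric of $\delta$ is $d_g$.
\end{proof}

\section{Invariant metrics on the ball}\label{seciso}

\subsection{Geodesics and isometries of $(\BB,g)$}

The maps of types (a), (b), (c) are diffeomorphisms of $\BB$, and they preserve the right hand side of (\ref{formula}). Indeed, $T_A$ leaves $z,\zeta,\tau$ unchanged. The maps $M_\lambda$ and $R$ leave $I$ unchanged and act on $z$ by $z\mapsto(z-\lambda)/(1-\lambda z)$ and $z\mapsto-\overline z$, which preserve $\rho$ and commute with conjugation. So all these maps preserve $\delta$, and by (\ref{taylor}) they are isometries of $g$.

For the converse we need two lemmas.

\begin{lem}\label{radii}
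The unit speed geodesics starting at $0$ are the curves $\gamma_u(s)=\tanh(s)\,u$, $s\in\RR$, with $|u|=1$. They satisfy $d_g(0,\gamma_u(s))=|s|$.
\end{lem}

\begin{proof}
At $w\ne0$ the radial direction lies in the slice of $w$. By (\ref{g}), the derivative of $\artanh|w|$ along $v$ is then at most $|v_1|/(1-|w|^2)\le|v|_{g(w)}$. Thus a curve from $0$ to $q$ has length at least $\artanh|q|$. The curve $\gamma_u$ has unit speed, so both of its halves attain this bound. It therefore satisfies the geodesic equation for $s\ne0$, and by continuity at $s=0$. Since $g(0)$ is Euclidean, the velocities $\dot\gamma_u(0)=u$ exhaust the unit vectors at $0$.
\end{proof}

\begin{lem}\label{spiral}
If $\Phi$ is an isometry of $(\BB,g)$, then $\Phi(0)$ is real.
\end{lem}

\begin{proof}
Suppose that $p=\Phi(0)$ is not real. Then no $M_\lambda(p)$ is real, because $M_\lambda^{-1}=M_{-\lambda}$ preserves the real diameter. As $\lambda\to\pm1$ we have $M_\lambda(p)\to\mp1$, so $\RRe M_\lambda(p)=0$ for some $\lambda$. Replacing $\Phi$ by $M_\lambda\circ\Phi$, we may assume that $p=\gamma_I(a)$, with $I\in\s$ and $a>0$.

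By Lemma \ref{radii}, the geodesics starting at $0$ minimize length for all time. Since $\Phi$ is an isometry, so do those starting at $p$. Following $\gamma_I$ backwards from $p$, we obtain
\[
d_g\big(\gamma_I(a),\gamma_I(-b)\big)=a+b\qquad\text{for every } b>0 .
\]
Now choose $J\in\s$ orthogonal to $I$. The same two points are joined by the spiral
\[
\sigma(t)=\tanh\big((1-t)a+tb\big)\,(I\cos\pi t+J\sin\pi t),\qquad 0\le t\le1 .
\]
By (\ref{warped}) and $\rho<1$, the square of its speed is at most $(b-a)^2+\pi^2/4$. Hence
\[
(a+b)^2\le(b-a)^2+\frac{\pi^2}{4},
\]
that is, $ab\le\pi^2/16$. This is false for large $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(II)]
Let $\Phi$ be an isometry. By Lemma \ref{spiral}, $\lambda=\Phi(0)$ is real, so $\Psi=M_\lambda\circ\Phi$ is an isometry fixing $0$. Its differential $U=\Psi_*[0]$ is an orthogonal map of $\RR^4$, and $\Psi\circ\gamma_u$ is the geodesic from $0$ with velocity $Uu$. By Lemma \ref{radii},
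\[
\Psi(\tanh(s)\,u)=\tanh(s)\,Uu ,
\]
so $\Psi=U$ on $\BB$.

For $-1<x<1$, the point $Ux=(\Psi\circ M_{-x})(0)$ is real, again by Lemma \ref{spiral}. Thus $U1=\pm1$, and $U$ restricts to an isometry $A$ of $\s$. This means that $U$ is $T_A$ or $R\circ T_A$, and
\[
\Phi=M_{-\lambda}\circ T_A\qquad\text{or}\qquad\Phi=M_{-\lambda}\circ R\circ T_A .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{none}}\label{secnone}

We need two values of the differential of a regular M\"obius map. These differentials were studied in \cite{BS}, and in our case they can be read off from (\ref{mobius}). With $t=|a|$, so that $a^2=-t^2$, that formula becomes
\[
M_{\pm a}(q)=(1+t^2q^2)^{-1}\big((1-t^2)q\mp(1+q^2)a\big).
\]
Evaluating near $0$, and on the sphere $t\s$ where $q^2=-t^2$, we get
\[
M_{-a}(q)=a+(1-t^2)q+O(|q|^2)\quad\text{as } q\to0,
\qquad
M_a(q)=\frac{q-a}{1+t^2}\quad\text{for } q\in t\s .
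\]
Let $v\neq0$ be tangent to $t\s$ at $a$. Then $F=M_a\circ M_{-a}$ fixes $0$, and the chain rule gives
\[
F_*[0]\,v=\frac{1-t^2}{1+t^2}\,v .
\]
Since $0<t<1$, the map $F_*[0]$ preserves no norm on $T_0\BB$. So $M_a$ and $M_{-a}$ cannot both be isometries of a Riemannian metric, or even of a Finsler metric. \qed

\end{document}
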